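# A sharp uncertainty principle for arithmetic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville and Soundararajan showed that a sequence which is biased modulo many small primes cannot be well distributed in both short intervals and arithmetic progressions. We determine the size of the irregularities that such a bias forces. We also show that they occur when the bias lies on arbitrary residue classes, as it does for twin primes and for prime values of polynomials.

## 1. Introduction

In this paper we ask how evenly an arithmetic sequence can be distributed. Roth [12] found limits that apply to all sets of intermediate density. For the primes the limits are much more severe: Maier [8] proved that the expected asymptotic formula fails in some intervals of length $(\log x)^u$, for every fixed $u$. His theorem was made uniform by Hildebrand and Maier [6], carried over to progressions by Friedlander and Granville [3], and to sums of two squares by Balog and Wooley [1].

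Granville and Soundararajan [5] traced these results to one principle. Suppose that a proportion $h(d)/d$ of a sequence is expected to be divisible by $d$, where $0\le h\le1$ is multiplicative and
$$\sum_{p\le\log x}\frac{1-h(p)}p\log p\ge\alpha\log\log x.\tag{1.1}$$
Put $\eta=\min(\alpha/3,1/100)$. They showed that if $\alpha\ge60\log\log\log x/\log\log x$ and $5/\eta^2\le u\le\eta(\log x)^{\eta/2}$, then some progression of modulus at most $x/(\log x)^u$ has normalized error
$$\gg\exp\Big(-\frac u\eta(1+25\eta)\log\frac{2u}{\eta^3}\Big).\tag{1.2}$$
Later authors have treated other settings and particular sequences (Thorne [13], Maynard [9], Pandey and Woo [10]), but we know of no improvement to the general theorem. We shall replace (1.2) by the best possible bound, in essentially the whole range of $u$. We shall also drop the assumption, made throughout [5], that the expected share of a class $a \pmod q$ depends only on $(a,q)$.

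### 1a. Examples

• The fundamental lemma of sieve theory counts the survivors of a sieve by the primes up to $z$ in any interval of length $z^u$, with relative error roughly $u^{-u}$. By [5, Corollary 1.1] an error of this size occurs when one class is removed for each sifting prime. It occurs however the classes are chosen.

**Corollary 1.1.** *Fix $\kappa\ge1$ and $\sigma>0$. For each $p\le z$ remove at most $\min(\kappa,p-1)$ classes modulo $p$. Suppose that the set $\mathcal P$ of primes for which something is removed satisfies $\sum_{p\le t,\,p\in\mathcal P}\log p\ge\sigma t$ for $\sqrt z\le t\le z$. If $u_0(\kappa)\le u\le z/\log z$, then the supremum of the relative error in the number of survivors, over intervals of length at least $z^u$, is*
$$\exp\big(-u\log u-u\log\log u+O_{\kappa,\sigma}(u)\big).$$

For general one-dimensional sieves, Ford, Konyagin, Maynard, Pomerance and Tao [2] found empty intervals at the much shorter length $z(\log z)^c$.

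• Let $\mathcal A$ be any non-empty set of $n\le x$ for which $n$ and $n+2$ are prime. Fix $0<\tau<1$ and a large $A$. For large $x$, either $\mathcal A$ departs from the Hardy–Littlewood proportions by $\gg|\mathcal A|/\phi(q)$ in a progression of modulus $q\le\exp(2(\log x)^\tau)$, or its density is wrong by a constant factor in an interval of length $\asymp(\log x)^A$. The same holds for the $n$ at which a given non-constant polynomial without fixed prime divisor takes prime values. These are cases of Theorem 1.2(b). Earlier irregularities for polynomials [3, part IV] were found by varying the polynomial.

### 1b. General results

Let $a(n)\ge0$ and $\mathcal A(x)=\sum_{n\le x}a(n)>0$. Write $\mathcal A(t;\ell,a)$ for the sum over $n\le t$ with $n\equiv a\pmod\ell$. We describe the expected distribution by a *local system*: for each prime $p$, a function $F_p:\mathbb Z/p\mathbb Z\to[0,\infty)$ of mean $1$. With $F_\ell=\prod_{p\mid\ell}F_p$, put
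$$\Delta_\ell=\frac{\phi(\ell)}{\mathcal A(x)}\sup_{x/4\le t\le x}\max_a\Big|\mathcal A(t;\ell,a)-\frac{F_\ell(a)}\ell\,\frac tx\,\mathcal A(x)\Big|,$$
$$\tilde\Delta^\pm(y)=\sup_{\substack{I\subset(x/4,x]\\ y\le|I|\le2y}}\pm\Big(\frac x{|I|\mathcal A(x)}\sum_{n\in I}a(n)-1\Big).$$
Intervals always have the form $(t,t']$ with real endpoints, and $|I|=t'-t$. The bias at $p$ is measured by
$$\theta_p=1-F_p/\max F_p,\qquad\delta_p=\max\theta_p.$$
We say that the system has *dimension at most $\kappa$* if $\sum_{a\bmod p}\theta_p(a)\le\kappa\delta_p$ for every $p$.

**Example 1.** The setting of [5] is $F_p(0)=h(p)$ and $F_p(a)=(p-h(p))/(p-1)$ otherwise. This has dimension $1$, with $\delta_p\ge1-h(p)$. For squarefree $\ell$, our $\Delta_\ell$ is that of [5, (2.4)]. At the small "bad" primes excluded there we put $h(p)=1$; they will not divide our moduli.

**Example 2.** If $F_p$ vanishes on between $1$ and $\kappa$ classes and is constant elsewhere, then $\delta_p=1$ and the dimension is at most $\kappa$.

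**Theorem 1.2.** *Fix $0<\epsilon<1$ and $\kappa\ge1$, and let $v_0=v_0(\epsilon,\kappa)$ be sufficiently large. Suppose that $2\le w\le z\le\frac13\log x$ and*
$$\sum_{p\le z}\frac{\delta_p\log p}p\ge\sum_{p\le w}\frac{\log p}p.\tag{1.3}$$
*Let $y=w^v\ge z$, where $v\ge v_0$ and $\log y\le w/v_0$. Let $q$ be the product of the primes in $(\sqrt w,z]$ with $\delta_p>0$. With $c>0$ an absolute constant, put*

(a) $B=\big(\frac{e-\epsilon}{v\log v}\big)^v$ *if the system has dimension $1$;*

(b) $B=\big(\frac c{v\log v}\big)^v$ *if it has dimension at most $\kappa$;*

(c) $B=(\log y)^{-(1+\epsilon)v}$ *for an arbitrary system.*

*Then either $\Delta_q\ge B$, or both of the following hold.*

(i) *We have $\tilde\Delta^\pm(y)\ge B$ for at least one sign, and for both signs in case* (a).

(ii) *In cases* (a) *and* (b), *$\Delta_\ell\ge B$ for every prime $\ell\in[x/16y,x/8y]$.*

*Remarks.*

• The constant $e$ cannot be increased anywhere in this range. For the integers with no prime factor up to $w$, we show in §4c that $\tilde\Delta^\pm(y)$ and all the $\Delta_\ell$ with $\ell\le x/y$ are at most $((e+\epsilon)/(v\log v))^v$.

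• That sequence has period $e^{(1+o(1))w}$, so the range of $\log y$ is the natural one, up to a constant factor.

• Part (c) allows any $F_p$, including $h(p)>1$. Its bound has the optimal form $v^{-(1+o(1))v}$ when $\log v/\log\log w\to\infty$. We do not know whether the conclusion of (a) holds for every local system.

In the notation of (1.1), we obtain the following in place of (1.2).

**Corollary 1.3.** *There is an absolute constant $c>0$ with the following property. In Example 1, let $x$ be large and let (1.1) hold with $0<\alpha\le1$. If $1\le u\le c(\log x)^\alpha/\log\log x$ and $V=u/\alpha$, then*
$$\max_{\ell\le x/(\log x)^u}\Delta_\ell\ge\Big(\frac c{V\log2V}\Big)^V.$$

For $\alpha=1$, (1.2) gives about $u^{-125u}$ up to $u\approx(\log x)^{1/200}$. We obtain $u^{-(1+o(1))u}$ up to $u\approx\log x/\log\log x$. In [5, Corollary 3.3] this shape is reached when $1-h(p)$ is bounded below on average over the primes near $z$.

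Theorem 1.2 concerns the worst system satisfying (1.3). Our main result finds the size of the oscillations of each individual system. For squarefree $q$ and $y\ge1$ put
$$\mathcal D_q^\pm(y)=\sup_{|I|\ge y}\pm\Big(\frac1{|I|}\sum_{n\in I}F_q(n)-1\Big),\qquad\mathcal D_q=\max(\mathcal D_q^+,\mathcal D_q^-),\qquad\Sigma(b)=\sum_{p\mid q}\frac{\delta_p\log p}{p^{1-b}}.$$

**Theorem 1.4.** *Suppose that the system has dimension at most $\kappa$, and that no prime factor of $q$ exceeds $z\ge2$. Let $y=z^u$ with $u\ge u_0(\kappa)$, and let $\beta$ be the largest number in $[0,1]$ with $\Sigma(\beta)\le\log y$. Then*
$$\mathcal D_q(y)=y^{-\beta(1+O_\kappa(1/\log u))}.$$
*In dimension $1$ the same holds for each of $\mathcal D_q^\pm(y)$.*

The corresponding result [5, Theorem 3.1] treats initial intervals in dimension $1$. Its lower bound requires the bias to be concentrated on primes near $z$, and in effect $\beta\le2/3$. We allow the interval to move, which costs nothing in applications, and need neither condition.

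**Corollary 1.5.** *In Theorem 1.4 suppose also that $q\le\sqrt x$ and $y\le x^{1/3}$. Then the conclusion of Theorem 1.2(b), or of 1.2(a) in dimension $1$, holds with $B=y^{-\beta(1+C/\log u)}$ and with a suitable divisor of $q$ in place of $q$. Here $C$ is absolute.*

As in [5], Maier's matrix method reduces matters to $\mathcal D_q$. Where [5] then uses a Laplace transform, we weaken the sieve by a parameter $\rho\in[0,1]$, which cannot increase $\mathcal D_q$. We extrapolate in $\rho$ to a point where the terms of inclusion–exclusion no longer cancel. This is related to the approximate inclusion–exclusion of Linial and Nisan [7], and Lemma 3.5 is a quantitative relative of Rényi's characterization of the Poisson process by its avoidance probabilities [11]. To handle several classes we average over intervals around rational points of small height. The upper bound uses standard sieve arguments and Rankin's method.

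Section 2 sets up the framework, §3 contains the estimates for $\mathcal D_q$, and §4 deduces the results above.

## 2. The framework

Throughout, $d$ runs over divisors of the squarefree number $q$, and $\omega(d)$ counts prime factors. The letter $C$ denotes an absolute constant that may change from line to line. Put $\theta_d=\prod_{p\mid d}\theta_p$ and $\delta_d=\prod_{p\mid d}\delta_p$. A bar denotes the mean of a periodic function. Thus $\bar\theta_p\ge\delta_p/p$, and $\bar\theta_p\le\kappa\delta_p/p$ in dimension at most $\kappa$.

By the Chinese remainder theorem, translating the $F_p$ separately only translates $F_q$. When estimating $\mathcal D_q^\pm$ we therefore assume that $\theta_p(0)=\delta_p$. To *thin* a system is to replace each $\theta_p$ by $\rho_p\theta_p$, with $0\le\rho_p\le1$. Taking $\rho_p=0$ discards $p$.

**Lemma 2.1.** *We have $\mathcal D_q^\pm(y)\gg1/y$, and thinning does not increase $\mathcal D_q^\pm(y)$. In particular, if $|I|\ge y$ and $f=\prod_{p\mid q}(1-\rho_p\theta_p)$ with $0\le\rho_p\le1$, then*
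$$-\mathcal D_q^-(y)\le\frac1{|I|}\sum_{n\in I}f(n)-\bar f\le\mathcal D_q^+(y).\tag{2.1}$$

*Proof.* Let $m=\lceil y\rceil+1$. Some block of $m$ consecutive integers has $\sum F_q\ge m$, and some block has $\sum F_q\le m$. These blocks are the integers in intervals of lengths $m-\frac12$ and $m+\frac12$ respectively, which gives the first claim.

Next, $(1-\rho_p\theta_p)/(1-\rho_p\bar\theta_p)$ is a convex combination of $F_p$ and $1$, hence of translates of $F_p$. So $f/\bar f$ is a convex combination of translates of $F_q$. This gives the second claim, and (2.1) follows since $\bar f\le1$. ∎

The next result adapts [5, Propositions 2.2 and 2.3].

**Proposition 2.2.** *Let $x$ be large, $q\le\sqrt x$ and $1\le y\le x^{1/3}$. Then*
$$\mathcal D_q^\pm(y)\le\tilde\Delta^\pm(y)+O\big(q\Delta_q/\phi(q)\big).$$
*Suppose further that the dimension is at most $\kappa$, that $x\ge x_0(\kappa)$, and that $\ell\in[x/16y,x/8y]$ is prime. If $\mathcal D_{q,\ell}$ denotes $\mathcal D_q$ for the dilated functions $n\mapsto F_p(\ell n)$, then*
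$$\mathcal D_{q,\ell}(y)\ll\Delta_\ell+q\Delta_q/\phi(q).$$

*Proof.* Take $\ell=1$ for the first part. In both parts $(\ell,q)=1$. By subdivision it suffices to consider intervals $s_0+J$, where $s_0\in\mathbb Z$, $J=(t,t+y']$, $0\le t<1$ and $y\le y'\le2y$. Choose $b\equiv\ell s_0\pmod q$ in $(x/4,x/4+q]$, and put $R=\lfloor x/4q\rfloor$ and $M=\mathcal A(x)/x$.

We sum $a(b+rq+s\ell)$ over $1\le r\le R$ and $s\in J$. All the endpoints involved lie in $(x/4,x]$. For fixed $s$ the sum is $RM\{F_q(\ell(s_0+s))+O(q\Delta_q/\phi(q))\}$. The total is therefore
$$Ry'M\Big\{\frac1{y'}\sum_{s\in s_0+J}F_q(\ell s)+O\big(q\Delta_q/\phi(q)\big)\Big\}.$$
If $\ell=1$, each fixed $r$ gives a sum over an interval of length $y'$, and the first part follows.

If $\ell$ is prime, each fixed $r$ gives $y'M\{F_\ell(b+rq)+O(\Delta_\ell)\}$. The numbers $b+rq$ meet each class modulo $\ell$ at most $R/\ell+1$ times, so $F_\ell$ has average $1+O(\kappa/R+\kappa/\ell)$ over them. This error is $O(\kappa x^{-1/2})$, which is negligible since $\mathcal D_{q,\ell}(y)\gg x^{-1/3}$. ∎

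Dilation changes neither the $\delta_p$ nor the dimension. The lower bounds that we prove for $\mathcal D_q$ therefore apply equally to $\mathcal D_{q,\ell}$.

## 3. Oscillations in mean values

In §§3a and 3b, $\lambda$ is a real number and $N$ is an integer with
$$\lambda\ge\max\Big(1,\sum_{p\mid q}\bar\theta_p\Big),\qquad N\ge2\lambda.$$
Then $\sum_{\omega(d)=j}\bar\theta_d\le\lambda^j/j!$, and so
$$\sum_{\omega(d)\ge N}\delta_d/d\le2\lambda^N/N!.\tag{3.1}$$

### 3a. One residue class

**Lemma 3.1.** *Let $0\le k\le N$ and $m=N-k$. If $Q(\rho)=\sum_{j=k}^Nc_j\rho^j$ satisfies $|Q|\le1$ on $[0,1]$, then*
$$\sum_j|c_j|\le K(N,m):=(2N+1)\big((4N+2)^m/m!\big)^2\le C^N.$$

*Proof.* Consider the polynomial, of degree at most $m$,
$$A(s)=\sum_{j=k}^Nc_j\prod_{\substack{k\le i\le N\\ i\ne j}}(s+i)=\prod_{j=k}^N(s+j)\int_0^1Q(\rho)\rho^{s-1}d\rho\qquad(s>0).$$
At $s=1,\dots,m+1$ we have $|A(s)|\le(2N+1)^{m+1}$. Lagrange interpolation gives
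$$|c_j|\,(j-k)!\,(N-j)!=|A(-j)|\le(2N+1)^{2m+1}2^m/m!.$$
Now divide by the factorials and sum over $j$. ∎

**Proposition 3.2.** *Suppose that the dimension is $1$ and that no prime factor of $q$ exceeds $Z\ge1$. Let $Y\ge yZ$ be an integer and let $0\le k\le N$. For either sign,*
$$\sum_{d>Y}\frac{\delta_d}d\ll K(N,N-k)\Big(\lambda\mathcal D_q^\pm(y)+\frac{\lambda^N}{N!}+\frac1Y\sum_{\omega(d)<k}\delta_d\Big).$$

*Proof.* Here $\theta_p(n)=\delta_p1_{p\mid n}$. For $0\le\rho\le1$ and $f=\prod_{p\mid q}(1-\rho\theta_p)$, put
$$R_q(t,\rho)=t\bar f-\sum_{1\le n\le t}f(n)=\sum_{d\mid q}(-\rho)^{\omega(d)}\delta_d\{t/d\},$$
where braces denote fractional parts. Let $P(\rho)=R_q(Y,\rho)/Y$. Then $P(0)=0$ and
$$P'(\rho)=-\frac1Y\sum_{p\mid q}\delta_pR_{q/p}(Y/p,\rho).$$
Write $\mathcal D^\pm=\mathcal D_q^\pm(y)$. Since $Y/p\ge y$, (2.1) gives
$$-\mathcal D^+\le P\le\mathcal D^-,\qquad-\lambda\mathcal D^-\le P'\le\lambda\mathcal D^+.$$
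Integrating the second pair of inequalities and combining with the first, we find that $|P|\le\lambda\min(\mathcal D^+,\mathcal D^-)$ on $[0,1]$.

Now $P(\rho)=\sum_j(-\rho)^jT_j$, where $T_j=Y^{-1}\sum_{\omega(d)=j}\delta_d\{Y/d\}\ge0$, and $\sum_jT_j\ge\sum_{d>Y}\delta_d/d$. Bound the terms with $j<k$ trivially and those with $j>N$ by (3.1). Apply Lemma 3.1 to the polynomial that remains. ∎

### 3b. Arbitrary residue classes

The proof above used the fact that $(0,Y]$ contains too few multiples of $d$. When $\theta_d$ is supported on many classes, the others might make up this shortfall. We shall find an average of intervals in which they cannot.

**Proposition 3.3.** *Let the system be arbitrary, and suppose that every prime factor of $q$ exceeds $W\ge2$. If $X\ge yW^2$, then*
$$\sum_{X<d\le XW}\frac{\delta_d}d\le C^N\Big(\mathcal D_q(y)+\frac{\lambda^N}{N!}\Big).$$

**Lemma 3.4.** *Let $q$ and $W$ be as above, and let $X\ge yW$. Let $(\Theta,\gamma)$ be $(2,0)$ or, if $W$ exceeds a certain absolute constant $W_0$, $(W^{1/3},W^{-1/4})$. There is a non-negative measure $\nu$ on $\mathbb Z/q\mathbb Z$ such that*
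$$\int f\,d\nu=\bar f+O(\mathcal D_q(y)+\gamma)\tag{3.2}$$
*for every $f$ as in (2.1), and such that, whenever $X<d\le\Theta X$,*
$$\nu(a\bmod d)\le\frac{1+O(\gamma)}d\quad\text{for all }a,\qquad\nu(0\bmod d)\le\frac1{2d}.\tag{3.3}$$

*Proof.* In the first case let $\Phi(t)=(\sin\pi t/\pi t)^2$, and give each integer $n$ the weight $\Phi(n/2X)/2X$. Since $\hat\Phi(t)=\max(0,1-|t|)$, Poisson summation shows that each class modulo $d\le2X$ has weight exactly $1/d$.

An interval of length at most $2X$ is the difference of two intervals with lengths in $[y,4X]$. So $\sum(f-\bar f)\ll X\mathcal D_q(y)$ over it. Since $\Phi,\Phi'\ll1/(1+t^2)$, partial summation on consecutive intervals of length $2X$ gives (3.2). Now delete the point $n=0$, whose weight is $1/2X\ll\mathcal D_q(y)$. This preserves (3.2) and gives (3.3).

In the second case let $R=\lfloor W\rfloor$ and $G=W^{1/4}$. For each pair of integers with $|m|\le X$ and $1\le r\le R$, place weight $1/(2RX)$ at $mr^{-1}\bmod q$. Note that $(r,q)=1$. The total weight is $1+O(1/X)$. When $r$ and $m\bmod r$ are fixed, these points form a block of at least $2X/r-1\ge y$ consecutive residues. Thus (3.2) holds. Now delete the pairs with $(m,r)>G$. Their weight is $\ll\sum_{g>G}g^{-2}\ll\gamma$, so (3.2) persists.

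To prove (3.3), rescale the box $|m|\le X$, $|r|\le R$ to $[-1,1]^2$. The pairs with $m\equiv ar\pmod d$ then form a lattice of covolume $V=d/(RX)\le G^{-2}$. By Minkowski's theorem its shortest non-zero vector has length $l\ll\sqrt V$. The lattice lies on lines parallel to that vector, spaced $V/l\gg\sqrt V$ apart.

Let $\psi(t)$ be the length of the chord of the square in this direction at signed distance $t$ from the origin. By symmetry and convexity, $\psi$ is even and non-increasing in $|t|$. Hence the number of lattice points in the square that lie *off the central line* is at most
$$\sum_{j\ne0}\frac{\psi(jV/l)}l+O(V^{-1/2})\le\frac1V\int\psi+O(V^{-1/2})=\frac4V+O(V^{-1/2}).$$
At most half of these have $r>0$. The undeleted pairs on the central line are among the first $\lfloor G\rfloor$ multiples of one primitive integer vector. Therefore
$$\nu(a\bmod d)\le\frac{2/V+O(V^{-1/2})+G}{2RX}=\frac{1+O(1/G)}d.$$
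Finally, if $a=0$ then $m=0$, since $d>X$. At most $G$ such pairs remain, and their weight is at most $GV/2d\le1/2d$. ∎

The next lemma extrapolates from real to complex parameters, after removing the points that are sifted too often.

**Lemma 3.5.** *Let $\nu$ be a non-negative measure with $|\int f\,d\nu-\bar f|\le E$ for all $f$ as in (2.1), where $E\ge\lambda^N/N!$. Put $\mathcal B=\{n:\sum_{p\mid q}\theta_p(n)\le4N\}$. For complex $|\zeta_p|\le1$, and $\zeta_d=\prod_{p\mid d}\zeta_p$, the sum*
$$\Pi(\zeta)=\sum_{\omega(d)<N}\zeta_d\Big(\int_{\mathcal B}\theta_d\,d\nu-\bar\theta_d\Big)$$
*satisfies $|\Pi(\zeta)|\le C^NE$.*

*Proof.* Given $\mathbf x=(x_p)$ with $0\le x_p\le1$, form a random set $S$ by including each $p\mid q$ independently with probability $x_p$. Colour its elements independently and uniformly with $N$ colours. The probability that every colour appears is
$$Q(\mathbf x)=\sum_{j=0}^N(-1)^j\binom Nj\prod_p\Big(1-\frac jNx_p\Big).$$
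If $e_N$ is the $N$th elementary symmetric function, then since $N!/N^N\ge e^{-N}$,
$$e^{-N}\,\mathbb P(|S|\ge N)\le Q(\mathbf x)\le e_N(\mathbf x).$$
Our hypothesis gives $\int Q(\theta(n))\,d\nu\le2^NE+Q(\bar\theta)\le(2^N+1)E$.

If $\sum x_p>4N$, then $\mathbb P(|S|\ge N)\ge\frac12$ by Chebyshev's inequality. Otherwise, keep each element of $S$ with probability $\frac12$ and ask that exactly $N$ remain. This shows that
$$\mathbb P(|S|\ge N)\ge2^{-N}e_N(\mathbf x)\prod_p(1-x_p/2)\ge2^{-N}e^{-4N}e_N(\mathbf x).$$
Consequently $\nu(\mathcal B^c)+\int_{\mathcal B}e_N(\theta(n))\,d\nu\le C^NE$.

By Bonferroni's inequalities, keeping only the terms of degree below $N$ in $\prod(1-\rho_px_p)$ changes it by at most $e_N(\mathbf x)$. It follows that $|\Pi(-\rho)|\le C^NE$ whenever all $\rho_p\in[0,1]$.

For general $\zeta$, write $-\zeta_p=\sum_{j=0}^3i^j\rho_p^{(j)}$ with $\rho_p^{(j)}\in[0,1]$. The polynomial $\Pi(-\frac14\sum_jt_j\rho^{(j)})$ in $t_0,\dots,t_3$ has degree less than $N$ and is bounded by $C^NE$ on $[0,1]^4$. Applying Lemma 3.1 in each variable bounds its coefficients by $C^NE$. Now put $t_j=4i^j$. ∎

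*Proof of Proposition 3.3.* Let $X'\ge yW$. Apply Lemma 3.4 at $X'$, using the second case if $W>\max(W_0,N^{4N})$ and the first otherwise. In either event $\gamma\le\lambda^N/N!$ and $\log W/\log\Theta\ll N^2$. So Lemma 3.5 applies with $E=C(\mathcal D_q(y)+\lambda^N/N!)$.

The function
$$\tau(d)=\max\Big(0,1-\frac{2|\log(d/(X'\sqrt\Theta))|}{\log\Theta}\Big)$$
vanishes outside $(X',\Theta X')$. It is the integral of $(d/(X'\sqrt\Theta))^{it}$ against a probability density in $t$, namely a Fejér kernel. Taking $\zeta_p=p^{it}$ and integrating gives
$$\sum_{\omega(d)<N}\tau(d)\Big(\bar\theta_d-\int_{\mathcal B}\theta_d\,d\nu\Big)\le C^NE.$$
Since $\theta_d\ge0$ and $\theta_d(0)=\delta_d$, (3.3) shows that the bracket is at least $\delta_d/2d-O(\gamma\bar\theta_d)$ when $\tau(d)>0$. Using $\sum_d\bar\theta_d\le e^\lambda$ and (3.1), we obtain $\sum_d\tau(d)\delta_d/d\le C^NE$.

Finally, $\tau\ge\frac12$ on $[X'\Theta^{1/4},X'\Theta^{3/4}]$, and $O(N^2)$ such ranges with $X'\ge yW$ cover $(X,XW]$. ∎

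### 3c. The upper bound

**Proposition 3.6.** *Suppose that the dimension is at most $\kappa$ and that no prime factor of $q$ exceeds $z\ge2$. If $y\ge z^4$, $0<b\le1$ and $s=b\log y\ge9\kappa+1$, then*
$$\mathcal D_q(y)\ll_\kappa s^{2\kappa}(y/z^4)^{-b}\exp\Big(\sum_{p\mid q}\bar\theta_p(p^b-1)\Big).$$

*Proof.* Implied constants may depend on $\kappa$. Write $q=q_0q_1$, where $q_0$ contains the primes below $z^{1/s}$, and let $f_i=\prod_{p\mid q_i}(1-\theta_p)$. Since $\bar\theta_p\le\min(\kappa,p-1)/p$, Mertens' theorem gives
$$\prod_{t\le p<t'}(1-\bar\theta_p)^{-1}\ll(\log t'/\log t)^\kappa\qquad(2\le t<t').$$
In particular $\bar f_0\gg1/z$ and $\bar f_1\gg s^{-\kappa}$.

Under this condition, the fundamental lemma [4, Lemma 6.8] provides weights $|\xi_m^\pm|\le1$, supported on the $m\mid q_0$ with $m\le z$, such that
$$\sum_m\xi_m^-\theta_m\le f_0\le\sum_m\xi_m^+\theta_m,\qquad\sum_m\xi_m^\pm\bar\theta_m=\bar f_0(1+O(e^{-s})).$$
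(The inequalities extend from $\theta_p\in\{0,1\}$ to $[0,1]$ because they are affine in each $\theta_p$.) For $d\mid q_1$ we have $\sum_{n\in I}\theta_{dm}(n)=\bar\theta_{dm}(|I|+O(dm))$, and hence
$$\sum_{n\in I}\theta_d(n)f_0(n)=\bar\theta_d\big\{|I|\bar f_0(1+O(y^{-b}))+O(dz^2)\big\}.\tag{3.4}$$

Let $D=y/z^4$. Expand $f_1$ one prime at a time, stopping in each term once the product of the chosen primes exceeds $D$. With $d\mid q_1$, this gives
$$\Big|f_1-\sum_{d\le D}\mu(d)\theta_d\Big|\le\sum_{D<d\le Dz}\theta_d.$$
Multiply by $f_0$ and apply (3.4), noting that $dz^2\le(d/D)^by/z$ for $d\le Dz$, and that $1\le(d/D)^b$ for $d>D$. For $|I|\ge y$ we get
$$\sum_{n\in I}f_0(n)f_1(n)=|I|\bar f_0\Big\{\bar f_1+O\Big(D^{-b}\sum_{d\mid q_1}\bar\theta_dd^b\Big)\Big\}.$$
The last sum is at most $\bar f_1^{-1}\exp(\sum_{p\mid q}\bar\theta_p(p^b-1))$, and the result follows. ∎

## 4. Proofs of the theorems

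**Lemma 4.1.** *Suppose that no prime factor of $q$ exceeds $Z\ge2$, that $0<b\le1$, and that $Y\ge1$. If $\Sigma(b)\ge\max(\frac32\log Y,18\log Z)$, then*
$$\sum_{Y<d\le YZ}\delta_d/d\ge\tfrac12(YZ)^{-b}.$$

*Proof.* Select each $p\mid q$ independently with probability $\delta_pp^{b-1}$. The logarithm of the product has mean $\Sigma(b)$ and variance at most $\Sigma(b)\log Z$. By Chebyshev's inequality the product exceeds $Y$ with probability at least $\frac12$. In that event the first partial product exceeding $Y$ lies in $(Y,YZ]$. It equals a given $d$ with probability at most $\delta_dd^{b-1}\le(YZ)^b\delta_d/d$. ∎

### 4a. Individual systems

*Proof of Theorem 1.4.* Put $U=\log y$ and $s=\beta U$. Since $\Sigma(0)\ll\log z$, we have $\Sigma(0)\le U/\sqrt u$. If $\beta<1$, then $U=\Sigma(\beta)\le z^\beta\Sigma(0)$, so $\beta\log z\ge\frac12\log u$. In all cases $s\ge u/2$, and thus $\log s\ll s/\log u$.

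By Hölder's inequality $\Sigma$ is log-convex, so $\Sigma(t\beta)\le Uu^{-(1-t)/2}$ for $0\le t\le1$. Therefore
$$\sum_{p\mid q}\bar\theta_p(p^\beta-1)\le\kappa\int_0^\beta\Sigma(t)\,dt\le\frac{2\kappa s}{\log u},$$
and Proposition 3.6 gives the upper bound.

For the lower bound put $b=\beta(1+2/\log u)$. If $b\ge1$, Lemma 2.1 suffices. Otherwise $\Sigma(\beta)=U$, and log-convexity gives $\Sigma(b)\ge eU$. Let $W=e^{1/\beta}$, so that $2\le W\le\sqrt z$. The primes up to $W$ contribute at most $e^2\Sigma(0)\le U/2$ to $\Sigma(b)$, and we discard them. With $Y=\lceil yz\rceil$, Lemma 4.1 gives
$$T:=\sum_{Y<d\le Yz}\delta_d/d\ge\exp\big(-s-O(s/\log u)\big).$$

The remaining primes satisfy $\sum\bar\theta_p\le\kappa\beta\Sigma(0)$. So we may take $\lambda=\kappa s/\sqrt u$ and $N=\lceil8s/\log u\rceil$, and then $\lambda^N/N!\le(e\lambda/N)^N\le u^{-N/4}\le e^{-2s}$. Summing Proposition 3.3 over $\lceil\beta\log z\rceil\le s$ ranges, we obtain
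$$T\le sC^N\big(\mathcal D_q(y)+e^{-2s}\big),$$
which proves the lower bound. In dimension $1$, Proposition 3.2 with $k=0$ gives the same inequality for each of $\mathcal D_q^\pm(y)$. ∎

*Deduction of Corollary 1.5.* The lower bound just proved holds for the product $q'$ of the primes $p\mid q$ with $p>W$ and $\delta_p>0$, or for $q'=1$ if $b\ge1$. Since $q'/\phi(q')\ll s$, the result follows from Proposition 2.2. ∎

*Deduction of Corollary 1.1.* Partial summation gives $\Sigma(b)\asymp_\sigma z^b/b$ for $1/\log z\le b\le1$. Hence $\beta\log z=\log(u\log u)+O_\sigma(1)$. This includes the case $\beta=1$, where $u\asymp_\sigma z/\log z$. Now apply Theorem 1.4. ∎

### 4b. The extremal problem

Assume the hypotheses of Theorem 1.2, and put $\delta_p=0$ for $p>z$. Fix $0<\eta<1/10$, write $U=\log y$, and let $o(1)$ refer to $v_0\to\infty$. Note that $v\log v=o(w)$. By the prime number theorem, uniformly for $0<b\le1$,
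$$\sum_{p\le t}p^{b-1}\log p\sim t^b/b\qquad\text{as }t^b\to\infty.\tag{4.1}$$

**Lemma 4.2.** *The system can be thinned to one supported on the primes in $(w^{1-\eta},Z]$, for some $w\le Z\le y$, with the following property. Put $Y=\lceil yZ\rceil$, and let $T$ be the sum of $\delta_d/d$ over $Y<d\le y^4$ with $\omega(d)\le(1+2\eta)v$. Then either*
$$T\ge v^{-(1-\eta/5)v},\tag{4.2}$$
*or else $Z=w^{1+\eta}$ and*
$$T\ge\Big(\frac{e^{1-3\eta}}{v\log v}\Big)^v,\qquad\frac1Y\sum_{\omega(d)<(1-3\eta)v}\delta_d\le\Big(\frac{o(1)}{v\log v}\Big)^v.\tag{4.3}$$

*Proof.* Suppose first that the primes above $w^{1+\eta}$ contribute at least $2v^{-\eta/2}\log w$ to the left side of (1.3). At least half of this comes from $(w^{1+\eta},w^{10}]$ or from $(w^{10},y]$. Keep only that range, and take respectively
$$(Z,w^b)=(w^{10},v^{1-\eta/4})\qquad\text{or}\qquad(Z,w^b)=(y,v^{1/5}).$$
In both cases $b<1$ and $\Sigma(b)\ge v^{\eta/5}U$. Every $d\le YZ$ has $\omega(d)\le v$ and $d\le y^4$, so Lemma 4.1 gives (4.2).

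Otherwise take $Z=w^{1+\eta}$ and $w^b=(1+\eta)v\log v$, so that $w^{b-1}=o(1)$. Every term of
$$\sum_{p\le Z}(\delta_p-1_{p\le w})(p^b-w^b)\frac{\log p}p$$
is non-negative. By (1.3) and (4.1), therefore,
$$\sum_{p\le Z}\delta_pp^{b-1}\log p\ge\sum_{p\le w}p^{b-1}\log p-2w^bv^{-\eta/2}\log w=(1+\eta+o(1))U.$$
The primes up to $w^{1-\eta}$ contribute $o(U)$. Keep only the primes in $(w^{1-\eta},Z]$, and thin them by a common factor so that $\Sigma(b)=(1+v^{-1/3})U$. The numbers $\pi_p=\delta_pp^{b-1}$ are now $o(1)$, and their sum $H$ lies in $[v/(1+\eta),2v]$.

Select each $p$ independently with probability $\pi_p$. The logarithm of the product has mean $\Sigma(b)$ and variance $O(U^2/v)$. So with probability at least $\frac12$ the product lies in $(Y,y^{1+2v^{-1/3}}]$. Any $d$ in this range has $\omega(d)\le(1+2\eta)v$, and occurs with probability at most
$$\delta_dd^{b-1}\exp\Big(-H+\sum_{p\mid d}\pi_p\Big)\le\frac{\delta_d}d\,y^be^{-H+o(v)}.$$
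Hence $T\ge y^{-b}e^{H-o(v)}$, which gives the first part of (4.3).

If $\omega(d)<(1-3\eta)v$, then $d\le y^{1-2\eta}$. The second quantity in (4.3) is thus at most
$$y^{-1+(1-2\eta)(1-b)}\sum_d\delta_dd^{b-1}\le y^{-b}(w^{b-1})^{2\eta v}e^{2v},$$
as required. ∎

*Proof of Theorem 1.2.* We have $q\le\sqrt x$, $y\le x^{1/3}$ and $q/\phi(q)\ll v$. By Proposition 2.2 it suffices to show that $\mathcal D_q(y)\ge v^2B$, with both signs in case (a). We work with the thinned system of Lemma 4.2, taking $\eta$ small in terms of $\epsilon$. Summing Proposition 3.3, with $W=\sqrt w$, over $O(v)$ ranges gives
$$T\ll vC^N\big(\mathcal D_q(y)+\lambda^N/N!\big).\tag{4.4}$$
In both alternatives of the lemma, $T\ge(v\log v)^{-v}$.

For (b), Mertens' theorem allows $\lambda=2\kappa\log v$. With $N=\lceil2v\rceil$ we have $\lambda^N/N!=v^{-(2+o(1))v}$, and (4.4) gives the result.

For (a), suppose first that (4.2) holds. Proposition 3.2, with these $\lambda,N$ and $k=0$, gives $\mathcal D_q^\pm(y)\ge C^{-v}v^{-(1-\eta/5)v}$, which is more than enough. If (4.3) holds, take $\lambda=1$, $k=\lfloor(1-3\eta)v\rfloor$ and $N=\lfloor(1+\eta)v\rfloor$. Then $1/N!=v^{-(1+\eta+o(1))v}$ and $K(N,N-k)=\exp(O(v\eta\log(1/\eta)))$. Proposition 3.2 now gives
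$$\mathcal D_q^\pm(y)\ge\Big(\frac{e^{1-O(\eta\log(1/\eta))}}{v\log v}\Big)^v\ge v^2B.$$

For (c), if $\max F_q\ge2y$ then $\mathcal D_q^+(y)\ge1$, because $F_q\ge0$. Otherwise $\sum_{p\mid q}\bar\theta_p\le\log\max F_q\le\log2y$. Thin again by the common factor $\rho=v/(\log v\log2y)$, so that we may take $\lambda=v/\log v$. The new value of $T$ is at least
$$\big(\rho/(v\log v)\big)^{(1+2\eta)v}\ge(\log y)^{-(1+3\eta)v}.$$
Take $N=\lceil3v\log\log y/\log\log v\rceil$. Then $\lambda^N/N!\le(\log v)^{-N}\le(\log y)^{-3v}$ and $C^N=(\log y)^{o(v)}$, so (4.4) completes the proof. ∎

*Deduction of Corollary 1.3.* Take $z=\frac13\log x$ and $w=c_1(\log x)^\alpha$. By Mertens' theorem, (1.3) holds if $c_1$ is a small absolute constant. If $c$ is small enough, Theorem 1.2(a) applies with $\epsilon=\frac12$ and $y=\max((\log x)^u,w^{v_0})$. Bertrand's postulate supplies the prime $\ell$. If $y=w^{v_0}$, then $B\gg1$. Otherwise $v=V(1+O(1/\log w))$, and the result follows since $\log v\le\log w$. ∎

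### 4c. Optimality

Let $Q=\prod_{p\le w}p$, and let $\mathcal A$ be the set of integers coprime to $Q$. Here $h(p)=0$ for $p\le w$ and $h(p)=1$ otherwise, so (1.3) holds with equality. Let $y=w^v$ be in the range of Theorem 1.2, and put $w^b=v\log v$. By (4.1),
$$\sum_{p\le w}\frac{p^b-1}p=\int_0^b\sum_{p\le w}p^{t-1}\log p\,dt=(1+o(1))v.$$
Proposition 3.6 therefore gives
$$E:=\mathcal D_Q(y/4)\le\Big(\frac{e+o(1)}{v\log v}\Big)^v.$$
In particular $\mathcal A(x)/x=(1+O(E))\phi(Q)/Q$, and $\tilde\Delta^\pm(y)\ll E$.

Now let $\ell\le x/y$ be any modulus, and put $m=(\ell,Q)$. If $(a,m)>1$, then $\mathcal A(t;\ell,a)$ and its predicted value both vanish. Otherwise the $j$ with $(a+\ell j,Q)=1$ form a translate of the integers coprime to $Q/m$. For $t\ge x/4$, Lemma 2.1 then gives
$$\mathcal A(t;\ell,a)=(1+O(E))\frac m{\phi(m)}\,\frac t\ell\,\frac{\mathcal A(x)}x.$$
Since $F_\ell(a)=m/\phi(m)\le\ell/\phi(\ell)$, we conclude that $\Delta_\ell\ll E$. Thus the constant $e$ in Theorem 1.2(a) is best possible. Taking $w\asymp(\log x)^\alpha$ shows that, for large $V$, Corollary 1.3 is best possible apart from the value of $c$.
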